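\documentclass[10pt, a4paper, fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Po}{Po}

\title{The Merrifield-Simmons conjecture holds for almost all graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\sigma(G)$ count the independent sets of a graph $G$. The Merrifield-Simmons conjecture predicts the sign of $\sigma(G_{-u})\sigma(G_{-v})-\sigma(G)\sigma(G_{-u-v})$ from the parity of the distance between $u$ and $v$. It is false in general and was known for bipartite graphs and parity graphs. We prove that it holds for almost all graphs. Moreover, we find all its thresholds in the random graph $G(n,p)$ for $d=np\ge(\ln n)^{1000}$. Up to factors $1+o(1)$ at the boundaries, it fails if some $d^j/n$ lies between $1$ and $4\ln n\,\ln^2 d$, and it holds otherwise.
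\end{abstract}

\section{Introduction}

For a graph $G=(V,E)$, let $\sigma(G)$ be the number of its independent sets and let $G_{-A}$ be what remains after deleting the vertices in $A$. For $A,B\subseteq V$ put
\begin{align*}
\Delta(G,A,B)=\sigma(G_{-A})\cdot\sigma(G_{-B})-\sigma(G)\cdot\sigma(G_{-A-B}),
\end{align*}
and write $\Delta(G,u,v)$ if $A=\{u\}$ and $B=\{v\}$. The following rule goes back to Merrifield and Simmons \cite{ms}.

\begin{conj}[Merrifield-Simmons conjecture, MSC]
All vertices $u,v$ of a connected graph $G$ satisfy
\begin{align*}
\sgn\Delta(G,u,v)=(-1)^{\dist_G(u,v)+1}.
\end{align*}
\end{conj}

Gutman \cite{gutman90} found counterexamples, so the problem is to decide for which graphs the MSC is true. After results on trees \cite{gutman91}, cycles \cite{li} and bipartite unicyclic graphs \cite{wlg}, Trinks \cite{trinks10} settled the bipartite case. He determined the sign of $\Delta(G,A,B)$ whenever all $A$-$B$-paths have the same parity. Later he showed that only induced paths need to be considered \cite{trinks14}. This gives the MSC for \emph{parity graphs}, in which the induced paths between any two vertices have equal parity. For single vertices the same follows from an identity of Bencs \cite{bencs}. To our knowledge these are the strongest earlier results, and \cite{trinks14} presents evidence that they cannot be extended to larger classes.

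We confirm this for classes closed under attaching leaves (Proposition \ref{prop:leaves}). Without such a closure condition the situation is different. Almost every graph contains an induced $5$-cycle and so is not a parity graph, yet we prove that almost every graph satisfies the MSC.

Our main result, Theorem \ref{theo:main}, treats $G(n,p)$ from polylogarithmic average degree up to $p=1$. As $p$ grows, the MSC is repeatedly lost and regained, and we locate these transitions sharply. The last one is at $p=\sqrt{\ln^3 n/n}$. Theorem \ref{theo:sets} gives the sign of $\Delta(G,A,B)$ in random graphs for vertex subsets of bounded size, with no assumption on the parity of paths.

The recurrence relation of Section \ref{sec:rec} is that of Weitz \cite{weitz}. Its expansion along paths is used in \cite{alo,clv} for graphs of small degree, where it is contracting. In our graphs it is not contracting. We therefore separate its mean from its fluctuation, in the spirit of the cavity method \cite{talagrand}, and determine the mean from the variance of the size of a random independent set. Lemma \ref{lemm:size} follows Frieze's idea \cite{frieze} of combining a second moment with a concentration inequality; see also \cite{ce}.

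For $S\subseteq V$ we write $\sigma(S)$ and $\dist_S$ for these quantities in the induced subgraph $G[S]$, and $N_j(u,v;S)$ for the number of $u$-$v$-paths of length $j$ in $G[S]$. The symbols $\PP_S$, $\EE_S$, $\Var_S$, $\Cov_S$ refer to a uniformly random independent set $I$ of $G[S]$. Let $1_v$ be the indicator of $v\in I$, and let $m_v(S)=\PP_S(v\in I)$. Since $\sigma(G_{-A})/\sigma(G)$ is the probability that $I$ avoids $A$, we have
\begin{align}
\Delta(G,u,v)=-\sigma(G)^2\Cov_V(1_u,1_v). \label{eq:cov}
\end{align}

\begin{prop}\label{prop:leaves}
The parity graphs form the largest class that is closed under attaching leaves and satisfies the MSC in every component.
\end{prop}

\begin{proof}
Parity graphs have both properties \cite{trinks14}. Any other graph $G$ has an induced $u$-$v$-path $P$ whose length differs in parity from $\dist_G(u,v)$. Attach $t$ leaves to every vertex outside $P$. The distance is unchanged, and each such vertex now lies in $I$ with probability at most $2^{-t}$. If none of them does, $I\cap V(P)$ is a uniform independent set of $P$. So as $t\to\infty$, the covariance of $1_u$ and $1_v$ tends to its value in $P$. By \cite{trinks10} this value is nonzero, with the sign given by the length of $P$.
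\end{proof}

\section{A recurrence relation for correlations}\label{sec:rec}

For a function $f$ of $I$ and $y\in S$, put $\partial_yf(S)=\EE_S[f\mid y\in I]-\EE_S[f\mid y\notin I]$. Then $\Cov_S(f,1_y)=m_y(1-m_y)\partial_yf$, and hence
\begin{align}
\sum_{y\in S}m_y(S)(1-m_y(S))\,\partial_yf(S)=\Cov_S(f,|I|). \label{eq:sum}
\end{align}
Let $\theta_y(S)$ be $\partial_yf(S)$ for $f=|I|$, and let $\psi_{yv}(S)$ be $\partial_yf(S)$ for $f=1_v$. Thus $\psi_{vv}=1$, and $\psi_{yv}(S)=0$ if $v\notin S$. By \eqref{eq:cov}, the MSC says that $\sgn\psi_{uv}(V)=(-1)^{\dist_G(u,v)}$.

Give every vertex $u$ its own linear order of $V$. For $u\in S$, let $a_1,\dots,a_D$ be the neighbors of $u$ in $S$ in this order. We call the sets
\begin{align*}
S_i=S\setminus\{u,a_1,\dots,a_{i-1}\},\qquad 1\le i\le D+1,
\end{align*}
\emph{children} of $S$. Given $u\notin I$, the set $I$ is a uniform independent set of $G[S_1]$. Given $u\in I$, the set $I-u$ is one of $G[S_{D+1}]$. Therefore
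\begin{align}
\frac{m_u(S)}{1-m_u(S)}=\frac{\sigma(S_{D+1})}{\sigma(S_1)}=\prod_{i=1}^D\bigl(1-m_{a_i}(S_i)\bigr). \label{eq:odds}
\end{align}
Applying $\EE_Sf-\EE_{S-y}f=m_y(S)\partial_yf(S)$ repeatedly gives
\begin{align}
\EE_{S_{r+1}}f-\EE_{S_1}f=-\sum_{i=1}^r m_{a_i}(S_i)\,\partial_{a_i}f(S_i). \label{eq:tele}
\end{align}
In particular, for $v\ne u$,
\begin{align}
\theta_u(S)=1-\sum_{i=1}^D m_{a_i}(S_i)\theta_{a_i}(S_i),\qquad
\psi_{uv}(S)=-\sum_{i=1}^D m_{a_i}(S_i)\psi_{a_iv}(S_i). \label{eq:rec}
\end{align}

We isolate the contribution of paths of length $j$. Let $\pi^0_{uv}$ be $1$ if $u=v$ and $0$ otherwise. For $j\ge1$ let $\pi^j_{vv}=0$ and
\begin{align*}
\pi^j_{uv}(S)=\sum_{i=1}^D m_{a_i}(S_i)\,\pi^{j-1}_{a_iv}(S_i)\qquad(u\ne v).
\end{align*}

\begin{lemm}\label{lemm:pi}
The number $\pi^j_{uv}(S)$ is a sum over some of the $u$-$v$-paths of length $j$ in $G[S]$, and over all of them if $j=\dist_S(u,v)$. Each summand is a product of $j$ numbers $m_y(S')$, where $S'$ arises from $S$ by passing to a child at most $j$ times.
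\end{lemm}

\begin{proof}
Use induction on $j$. A shortest path that starts with the edge $ua_i$ meets no other neighbor of $u$, so its remainder is a shortest path in $G[S_i]$.
\end{proof}

\section{Properties of sparse random graphs}\label{sec:sparse}

From now on $G=G(n,p)$, $q=1-p$, $d=np$, $L=\ln n$, and $n$ is large. An event holds \emph{whp} if its probability tends to $1$, and is \emph{very likely} if it fails with probability $O(e^{-L^3})$. All estimates are uniform in $p$. The powers of $L$ are not optimized.

In this section and the next we assume
\begin{align}
L^{1000}/n\le p\le L^{-1000}. \label{eq:range}
\end{align}
Define $w$ by $we^w=d$. Let $\ell$ be the least integer with $d^\ell/n\ge d^{-1/4}$, and put
\begin{align*}
x=e^{-w}=w/d,\qquad k=nx=w/p,\qquad \mu=d^\ell/n.
\end{align*}
Then $w\sim\ln d$, $w\le L$, $1\le\ell\le L$, $x\le L^{-999}$ and $k\ge L^{1000}$.

\begin{lemm}\label{lemm:growth}
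Fix $S$ with $|S|\ge(1-L^{-10})n$. Very likely the following hold.
\begin{itemize}
\item[(i)] All degrees in $G[S]$ lie within $(1\pm L^{-40})p|S|$.
\item[(ii)] For every $T\subseteq S$ with $|T|\in\{1,2\}$ and every $j<\ell$, there are $|T|d^j(1+O(L^{-9}))$ vertices at distance exactly $j$ from $T$ in $G[S]$.
\item[(iii)] $G$ has diameter at most $\ell+1$.
\end{itemize}
\end{lemm}

\begin{proof}
Chernoff's bound gives (i), and with it the upper bound in (ii).

Expose the spheres $\Gamma_0=T,\Gamma_1,\dots$ around $T$ one by one. Given the earlier spheres, each unreached vertex joins $\Gamma_j$ independently with probability $1-q^{|\Gamma_{j-1}|}$. By the upper bound, $O(d^{j-1})$ vertices have been reached and $p|\Gamma_{j-1}|=O(d^{-1/4})$. So $|\Gamma_j|$ has mean $d|\Gamma_{j-1}|(1-O(L^{-10}))$. Chernoff's bound and $j\le L$ give (ii).

For (iii), fix $u\neq v$. Expose the spheres around $v$ in $G_{-u}$ up to $\Gamma_{\ell-1}$, and the edges at $u$. If $u$ has a neighbor in one of these spheres, we are done. Otherwise there are very likely at least $d^\ell/4$ unexposed pairs between $\Gamma_{\ell-1}$ and the neighbors of $u$. None of them is an edge with probability at most $e^{-d\mu/4}\le e^{-d^{3/4}/4}$.
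\end{proof}

\begin{lemm}\label{lemm:paths}
Whp $N_j(u,v;V)\le L^{23}(1+d^j/n)$ for all $u\ne v$ and all $j\le\ell$.
\end{lemm}

\begin{proof}
An \emph{ear} of a subgraph $H$ is a path with both ends in $H$ and with no edge or inner vertex in $H$. For each given pair of ends, the expected number of ears of length $i$ is at most $d^i/n$.

Fix $u,v$. Starting from these two vertices, keep adding $u$-$v$-paths of length less than $\ell$, each containing a new edge. During the first $\lceil3L\rceil$ steps the union has at most $h=4L^2$ vertices. Each step adds $i\ge1$ ears of total length less than $\ell$, so the expected number of ways to take a step is at most
\begin{align*}
d^{\ell-1}\sum_{i\ge1}(h^2\ell/n)^i=O(L^5d^{-1/4})<1/e.
\end{align*}
Thus $\lceil 3L\rceil$ steps are possible with probability at most $n^{-3}$. So whp, for every pair $u,v$, all these paths lie in a set of at most $h$ vertices.

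Let $s=\lceil\ell/10\rceil$. Whp no two vertices are joined by three paths of length at most $s$. This is trivial if $s=1$. Otherwise $3s\le\ell-1$, and three such paths contain a path with two successive ears, each of length at most $s$. The expected number of these configurations is $O(s^7d^{3s}/n)=o(1)$. Cutting a path of length $j<\ell$ into at most ten pieces of length at most $s$, we obtain $N_j(u,v;V)\le(2h)^{10}\le L^{21}$.

Finally let $j=\ell\ge2$, and condition on a graph $G_{-u}$ that satisfies this bound and Lemma \ref{lemm:growth}(i). Then $N_\ell(u,v;V)$ is a sum of independent terms in $[0,L^{21}]$, one for each possible edge at $u$, and its mean is at most $2\mu$. It exceeds $L^{23}(1+\mu)$ with probability at most $2^{-L^2}$.
\end{proof}

We use the following inequality of Boucheron, Lugosi and Massart \cite{blm}. Let $F\ge0$ be a function of independent variables $X_y$. Suppose there are functions $F_y$, not depending on $X_y$, with $0\le F-F_y\le1$ and $\sum_y(F-F_y)\le F$. Then
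\begin{align}
\PP(|F-\EE F|\ge t)\le2\exp\bigl(-t^2/(2\EE F+t)\bigr). \label{eq:blm}
\end{align}

\begin{lemm}\label{lemm:size}
Fix $S$ with $|S|\ge(1-L^{-200})n$. Very likely
\begin{align*}
\PP_S\bigl(\bigl||I|-k\bigr|>kL^{-40}\bigr)\le n^{-10}\qquad\text{and}\qquad\sum_{y\in S}m_y(S)^2\le kL^{-80}.
\end{align*}
\end{lemm}

\begin{proof}
Let $s=|S|$ and $K=\lfloor k\rfloor$. The expected number of independent $j$-sets is
\begin{align*}
E_j=\binom sj q^{\binom j2}\le b_j:=\frac{n^j}{j!}e^{-p\binom j2}.
\end{align*}
Direct comparison gives $E_K\ge b_Ke^{-O(kL^{-200})}$. Since $b_{j+1}/b_j=ke^{p(k-j)}/(j+1)$, we also have
\begin{align}
b_j\le e^pb_K\Po_k(j)/\Po_k(K)\le2nb_K\Po_k(j), \label{eq:poisson}
\end{align}
where $\Po_k(j)=e^{-k}k^j/j!$.

Let $i,j\le1.1k$, and let $J,J'$ be uniformly random subsets of $S$ of these sizes, with $Z=|J\cap J'|$. We have $e\,q^{-0.55k}\le x^{-2/3}$. Therefore
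\begin{align}
\EE\Bigl[e^Zq^{-\binom Z2}\Bigr]\le\EE\,x^{-2Z/3}\le\sum_{r\ge0}x^{-2r/3}\binom ir\Bigl(\frac js\Bigr)^r\le e^{2kx^{1/3}}\le e^{kL^{-200}}. \label{eq:pairs}
\end{align}
Multiplied by $E_iE_j$, the left side is the expected sum of $e^{|J\cap J'|}$ over all pairs of independent sets of sizes $i$ and $j$. Taking $i=j=K$, the Paley-Zygmund inequality gives $\sigma(S)\ge E_K/2$ with probability at least $\frac14e^{-kL^{-200}}$.

Apply \eqref{eq:blm} to $F=\log_2\sigma(S)$ and $F_y=\log_2\sigma(S-y)$, where $X_y$ records the edges from $y$ to earlier vertices of $S$. Clearly $0\le F-F_y\le1$. Han's inequality for the entropy $H$ gives $(s-1)F\le\sum_yH(I-y)\le\sum_yF_y$, which is the other hypothesis. By \eqref{eq:poisson}, $\EE F=O(kL)$. So for $t=kL^{-99}$ we have $|F-\EE F|<t$ except with probability $e^{-\Omega(kL^{-199})}$. This is smaller than the probability found above. Hence very likely
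\begin{align*}
\sigma(S)\ge2^{-2t}E_K/2\ge b_Ke^{-2t}.
\end{align*}

Call a set \emph{typical} if its size is within $kL^{-40}$ of $k$. By \eqref{eq:poisson} and Markov's inequality, very likely at most $4nb_K\exp(t-kL^{-80}/3)$ independent sets are not typical. This gives the first claim.

In the same way, by \eqref{eq:pairs}, the sum of $e^{|J\cap J'|}$ over pairs of typical independent sets is very likely at most $b_K^2e^{2t}\le\sigma(S)^2e^{6t}$. So two independent samples $I,I'$ satisfy $|I\cap I'|\le7t$ except with probability $e^{-t}+2n^{-10}$. The mean of $|I\cap I'|$ is $\sum_ym_y(S)^2$, which gives the second claim.
\end{proof}

\section{Correlations in sparse random graphs}

Choose the orders of Section \ref{sec:rec} independently and uniformly at random. Let $\cS_0=\{V\}$, and let $\cS_{t+1}$ consist of the members of $\cS_t$ and all their children. Put $\Lambda=\lceil L\rceil$ and
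\begin{align*}
\tau_{yv}=\psi_{yv}-\sum_{j<\ell}(-1)^j\pi^j_{yv}.
\end{align*}
Given $S$ and $u\in S$, we consider the following functions $\varphi(S',y)$ of $S'\subseteq S-u$ and $y\in S'$:
\begin{align}
1,\qquad\theta_y(S'),\qquad\partial_yf(S')\ \text{ for }f=(|I|-\EE_{S-u}|I|)^2,\qquad\tau_{yv}(S')\ \text{ for }v\in V. \label{eq:functions}
\end{align}
For each of them let $Y(S',y)=m_y(S')\varphi(S',y)$ and
\begin{align*}
M_r=\sum_{i=1}^r\Bigl(Y(S_i,a_i)-\frac1{|S_i|}\sum_{y\in S_i}Y(S_i,y)\Bigr).
\end{align*}

\begin{lemm}\label{lemm:sampling}
Whp every $S\in\cS_{10\Lambda}$ has size at least $(1-L^{-200})n$ and satisfies the conclusions of Lemmas \ref{lemm:growth} and \ref{lemm:size}. Moreover, whp, for all $S\in\cS_{10\Lambda-1}$, all $u\in S$ and all $\varphi$ in \eqref{eq:functions}:
\begin{itemize}
\item[(i)] $|M_r|\le2L^2\sqrt d\,\bigl(\max_{i,y}|Y(S_i,y)|+n^{-10}\bigr)$ for all $r\le D$;
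\item[(ii)] $M_D\ge-L^{-30}$ if $\varphi=1$.
\end{itemize}
\end{lemm}

\begin{proof}
The bound on the sizes follows from Lemma \ref{lemm:growth}(i) for $G$. A member of $\cS_{10\Lambda}$ is specified by a sequence of at most $10\Lambda$ pairs $(u,i)$, and there are $e^{O(L^2)}$ such sequences. Following a fixed sequence reveals only edges at deleted vertices and orders of deleted vertices. Given the resulting set $S$, the graph $G[S]$ and the orders of the vertices of $S$ thus have their original distribution. It therefore suffices to show that (i) and (ii) are very likely for fixed $S$, $u$ and $\varphi$.

Condition on $G[S-u]$, on the orders of its vertices, and on $D\le2d$. This determines $Y$. Given $a_1,\dots,a_{i-1}$, the vertex $a_i$ is uniform in $S_i$, so $M_r$ is a martingale.

For fixed $b$, replace $Y(S_i,\cdot)$ by zero whenever its maximal absolute value exceeds $b$. By Azuma's inequality, the modified martingale exceeds $L^2\sqrt d\,b$ in absolute value at step $r$ with probability at most $2e^{-L^4/16}$. Under the degree bound, $\pi^j_{yv}\le2d^j$ for $j\le\ell$, so $|Y|\le n^4$. A union bound over $r$ and over the powers of two $b\in[n^{-10},2n^4]$ gives (i).

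For (ii), replace $Y(S_i,\cdot)$ by zero whenever $\sum_ym_y(S_i)^2>kL^{-80}$. The conditional second moments of the terms $Y(S_i,a_i)$ then sum to at most $4L^{-79}$. Any variable $Y\ge0$ satisfies $\EE e^{-s(Y-\EE Y)}\le e^{s^2\EE Y^2/2}$ for $s>0$. So the failure probability is at most $\exp(-L^{19}/8)$.
\end{proof}

For the rest of this section we assume the conclusions of Lemmas \ref{lemm:paths} and \ref{lemm:sampling}. The arguments are now deterministic. Note that $\sum_{i\le D}1/|S_i|=p(1+O(L^{-40}))$.

\begin{lemm}\label{lemm:marginal}
For $u\in S\in\cS_{9\Lambda}$ we have $m_u(S)=x(1+O(L^{-39}))$.
\end{lemm}

\begin{proof}
Take $\varphi=1$. Lemma \ref{lemm:size} gives $\sum_ym_y(S_i)=k(1+O(L^{-40}))$, so
\begin{align*}
\sum_{i\le D}m_{a_i}(S_i)=w+O(L^{-39})+M_D.
\end{align*}
By \eqref{eq:odds} and Lemma \ref{lemm:sampling}(ii), it follows that $m_u(S)\le2x$ on $\cS_{10\Lambda-1}$. For $S\in\cS_{9\Lambda}$, Lemma \ref{lemm:sampling}(i) now gives $M_D=O(L^3d^{-1/2})$. Also $\sum_im_{a_i}(S_i)^2=O(dx^2)$. Taking logarithms in \eqref{eq:odds} proves the claim.
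\end{proof}

Consequently, if $S\in\cS_{9\Lambda-1}$ and $|\varphi(S_i,y)|\le b$ for all $i$ and $y$, then
\begin{align}
\sum_{i\le r}m_{a_i}(S_i)\varphi(S_i,a_i)&=\sum_{i\le r}\frac1{|S_i|}\sum_{y\in S_i}m_y(S_i)(1-m_y(S_i))\varphi(S_i,y)\notag\\
&\quad+O(L^3d^{-1/2}b+n^{-9}). \label{eq:cavity}
\end{align}
Here the factors $1-m_y$ cost only $O(dx^2b)$. Recall that $L^3d^{-1/2}\le L^{-497}$.

\begin{lemm}\label{lemm:theta}
For $u\in S\in\cS_{5\Lambda}$ we have $\theta_u(S)=1/(1+w)+O(L^{-37})$.
\end{lemm}

\begin{proof}
Let $\Theta_t$ be the maximum of $1$ and all $|\theta_y(S)|$ with $y\in S\in\cS_t$. By \eqref{eq:sum}, \eqref{eq:rec} and \eqref{eq:cavity}, every $S\in\cS_t$ with $t<9\Lambda$ satisfies
\begin{align}
\theta_u(S)=1-\sum_{i\le D}\frac{\Var_{S_i}|I|}{|S_i|}+O(L^{-497}\Theta_{t+1}). \label{eq:theta}
\end{align}
Variances are nonnegative, so $\theta_u(S)\le1+O(L^{-497}\Theta_{t+1})$. By \eqref{eq:sum} it follows that $\Var_S|I|\le2k(1+O(L^{-497}\Theta_{t+1}))$. Inserting this bound for the children into \eqref{eq:theta} gives $\Theta_t=O(L+L^{-496}\Theta_{t+2})$. Since $\Theta_t\le n$, iterating $\Lambda$ times shows that
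\begin{align*}
\theta_y(S)=O(L)\quad\text{and}\quad\Var_S|I|\le3k\qquad\text{for all }S\in\cS_{6\Lambda}.
\end{align*}

Now let $S\in\cS_{5\Lambda}$. We show that its children have almost the same variance. Let $f=(|I|-\EE_{S_1}|I|)^2$. By \eqref{eq:tele}, $\EE_{S_i}|I|-\EE_{S_1}|I|=O(L^2)$. Conditioning in $S_i$ on $y\in I$ or on $y\notin I$ shifts the mean of $|I|$ by $O(L)$, and the conditional variance is that of a child of $S_i$. Hence $\EE_{S_i}f$ and $\partial_yf(S_i)$ are $O(k)$. By Lemma \ref{lemm:size},
\begin{align*}
\Cov_{S_i}(f,|I|)=\EE_{S_i}\bigl[f\cdot(|I|-\EE_{S_i}|I|)\bigr]=O(k^2L^{-40}).
\end{align*}
Now \eqref{eq:sum}, \eqref{eq:tele} and \eqref{eq:cavity} give $\EE_{S_i}f-\EE_{S_1}f=O(kL^{-39})$. As $\EE_{S_i}f=\Var_{S_i}|I|+O(L^4)$, the variances in $S_1,\dots,S_{D+1}$ agree up to $O(kL^{-39})$. So does the variance in $S$, because
\begin{align*}
\Var_S|I|=(1-m_u)\Var_{S_1}|I|+m_u\Var_{S_{D+1}}|I|+m_u(1-m_u)\theta_u^2.
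\end{align*}

Put $\nu=p\Var_S|I|=O(L)$. Equation \eqref{eq:theta} becomes $\theta_u(S)=1-\nu+O(L^{-38})$ for every $u\in S$. Inserting this into \eqref{eq:sum} gives $\nu=w(1-\nu)+O(L^{-37})$. Solving for $\nu$ proves the claim.
\end{proof}

\begin{theo}\label{theo:psi}
Assume \eqref{eq:range}. Whp the following holds for all $S$ with $|V\setminus S|\le L$ and all distinct $u,v\in S$. If $j=\dist_S(u,v)<\ell$, then
\begin{align}
\psi_{uv}(S)=(-x)^jN_j(u,v;S)\bigl(1+O(L^{-9})\bigr). \label{eq:near}
\end{align}
If $\dist_S(u,v)\ge\ell$, then
\begin{align}
\psi_{uv}(S)=(-x)^\ell\Bigl[N_\ell(u,v;S)\bigl(1+O(L^{-9})\bigr)-\frac{w\mu}{1+w}\bigl(1+O(L^{-9})\bigr)\Bigr]. \label{eq:far}
\end{align}
\end{theo}

\begin{proof}
Let $z=x^\ell\mu=w^\ell/n$ and $\rho_{uv}=\tau_{uv}-(-1)^\ell\pi^\ell_{uv}$. Then $\rho_{vv}=0$, and \eqref{eq:rec} gives for $u\ne v$
\begin{align}
\rho_{uv}(S)=-\sum_{i\le D}m_{a_i}(S_i)\,\tau_{a_iv}(S_i). \label{eq:rho}
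\end{align}

Let $v\in S'\in\cS_{5\Lambda}$ and $j<\ell$. By Lemma \ref{lemm:growth}, there are at most $d^j(1+O(L^{-9}))$ paths of length $j$ ending in $v$, and at least $d^j(1-O(L^{-9}))$ of them are shortest paths. So Lemmas \ref{lemm:pi} and \ref{lemm:marginal} give
\begin{align*}
\sum_{y\in S'}m_y(1-m_y)\pi^j_{yv}(S')=xw^j(1+O(L^{-9})).
\end{align*}
By \eqref{eq:sum}, the same sum with $\psi_{yv}$ in place of $\pi^j_{yv}$ equals $m_v(1-m_v)\theta_v$. With Lemma \ref{lemm:theta} we obtain
\begin{align*}
\sum_{y\in S'}m_y(1-m_y)\tau_{yv}(S')&=x\Bigl[\frac1{1+w}-\sum_{j<\ell}(-w)^j+O(L^{-9}w^{\ell-1})\Bigr]\\
&=\frac{x(-w)^\ell}{1+w}\bigl(1+O(L^{-9})\bigr).
\end{align*}
If $v\notin S'$, the sum is zero.

Let $R_t$ be the maximum of $|\rho_{yv}(S)|$ over $S\in\cS_t$ and all $y,v$. Since $\mu\ge d^{-1/4}$, Lemma \ref{lemm:paths} gives $\pi^\ell_{yv}\le4L^{23}d^{1/4}z$ on $\cS_{5\Lambda}$. For $S\in\cS_t$ with $t<5\Lambda$, we may therefore apply \eqref{eq:cavity} to \eqref{eq:rho} with $b=R_{t+1}+4L^{23}d^{1/4}z$. As $px=w/n$, distinct nonadjacent $u,v\in S$ satisfy
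\begin{align}
\rho_{uv}(S)=-(-1)^\ell\frac{wz}{1+w}\bigl(1+O(L^{-9})\bigr)+O(L^{-497}R_{t+1}). \label{eq:rhofinal}
\end{align}
For adjacent $u,v$ the steps with $v\notin S_i$ drop out, so the first term is replaced by one of absolute value at most $2z$. Thus $R_t\le2z+O(L^{-497}R_{t+1})$. Since $R_t\le n^3$ and $z\ge1/n$, iterating $\Lambda$ times gives $R_{2\Lambda}=O(z)$.

Every $S$ with $|V\setminus S|\le L$ belongs to $\cS_\Lambda$, and $\psi_{uv}=\sum_{i\le\ell}(-1)^i\pi^i_{uv}+\rho_{uv}$. If $\dist_S(u,v)\ge\ell$, then \eqref{eq:far} follows from Lemmas \ref{lemm:pi} and \ref{lemm:marginal} and from \eqref{eq:rhofinal}. For adjacent vertices this case requires $\ell=1$, and then $\rho_{uv}=O(xp)$ is absorbed by the first error term.

If $j=\dist_S(u,v)<\ell$, then $\pi^j_{uv}$ gives the main term of \eqref{eq:near}. By Lemma \ref{lemm:paths} the other terms sum to $O(L^{23}(x^{j+1}+z))$. This is $O(L^{-9}x^j)$, because $z\le x^j\cdot x\mu\le x^jLd^{-1/4}$.
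\end{proof}

\section{Dense random graphs}

\begin{theo}\label{theo:dense}
Let $c=1/1000$. If $p\ge n^{-c}$, then whp $G(n,p)$ satisfies the MSC.
\end{theo}

\begin{proof}
Whp any two vertices have a common neighbor. Adjacent vertices are always negatively correlated. So we must show that $\Cov_V(1_u,1_v)>0$ for all distinct nonadjacent $u,v$.

\emph{Case 1: $q\ge n^{-c}$.} Let $K=\lceil3L/(2\ln(1/q))\rceil$. Then $1500\le K\le n^{2c}$ and $n^{3/2}\le q^{-K}\le n^{3/2+c}$. Put
\begin{align*}
g(y)=\sum_{j=0}^Ky^jq^{\binom j2}/j!.
\end{align*}
We claim that a fixed set $S$ of size $s\ge nq^2/2$ satisfies
\begin{align}
\sigma(S)=g(s)(1+O(n^{-1/4}))\quad\text{with probability }1-o(n^{-2}). \label{eq:dense}
\end{align}

Let $E_j=\binom sjq^{\binom j2}$ and $E=\sum_{j\le K}E_j=g(s)(1+O(K^2/s))$. For $j\ge5K/6$ we have $E_{j+1}/E_j\le n^{-1/4}$, so $\sum_{j>K}E_j\le n^{-60}E$. By Markov's inequality we may ignore independent sets of size above $K$. Let $X$ count the others.

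For a pair $e$ of vertices, let $\xi_e=-1$ if $e$ is an edge and $\xi_e=p/q$ otherwise. These variables are independent, with mean $0$ and variance $p/q$. Choose $J\subseteq S$ with $|J|\le K$ with probability $q^{\binom{|J|}2}/E$. Averaging over $J$ only,
\begin{align*}
X/E=\EE_J\prod_{e\subseteq J}(1+\xi_e)=\sum_H\PP(V(H)\subseteq J)\prod_{e\in H}\xi_e.
\end{align*}
Here $H$ runs over all sets of pairs, $V(H)$ is the set of vertices they cover, and $\PP(V(H)\subseteq J)\le(K/s)^{|V(H)|}$.

The empty set $H$ contributes $1$. The single pairs have a common coefficient, and by Hoeffding's inequality they contribute $O(K^2L/(qs))$ with probability $1-o(n^{-2})$. The remaining terms are orthogonal, so their sum has second moment at most
\begin{align*}
\sum_{r=3}^K\binom sr\Bigl(\frac Ks\Bigr)^{2r}q^{-\binom r2}\le\sum_{r=3}^K\Bigl(\frac{K^2q^{-r/2}}s\Bigr)^r=O(n^{-2.9}).
\end{align*}
Indeed, the base of the power is at most $n^{-0.98}$ for $r\le20$ and at most $n^{-0.24}$ for all $r\le K$. Chebyshev's inequality now proves \eqref{eq:dense}.

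Let $W=V\setminus\{u,v\}$. Let $W_u$ and $W_v$ be the sets of non-neighbors of $u$ and $v$ in $W$. Distinguishing the four values of $(1_u,1_v)$ gives
\begin{align*}
\sigma(G)^2\Cov_V(1_u,1_v)=\sigma(W)\sigma(W_u\cap W_v)-\sigma(W_u)\sigma(W_v).
\end{align*}
These four sets are independent of $G[W]$. Very likely their sizes are $n$, $nq^2$, $nq$, $nq$ up to factors $1+O(n^{-0.4})$, which change $g$ by factors $1+O(Kn^{-0.4})$. By \eqref{eq:dense}, it thus suffices to show that $g(n)g(nq^2)\ge(1+n^{-7c})g(nq)^2$.

Let $c_j=(nq)^jq^{\binom j2}/j!$, and let $c_i$ be the largest of $c_0,\dots,c_K$. Then $1\le i<K$, and $c_{i+1}/c_i=\frac{qi}{i+1}\cdot c_i/c_{i-1}\ge q/2$. Hence
\begin{align*}
g(n)g(nq^2)-g(nq)^2&=\sum_{j<j'}c_jc_{j'}(q^{j'-j}+q^{j-j'}-2)\\
&\ge c_ic_{i+1}\frac{p^2}q\ge\frac{p^2g(nq)^2}{2(K+1)^2}\ge n^{-7c}g(nq)^2.
\end{align*}

\emph{Case 2: $q<n^{-c}$.} By the first moment, whp no independent set has $2003$ vertices. Let $y_t=\max(1,nq^t)$. By Chernoff's bound, whp every set of $t\le2003$ vertices has at most $L^2y_t$ common non-neighbors, and at least $y_t/2$ of them if $y_t\ge L^2$.

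Add vertices one at a time, stopping in the lower bound once $y_i<L^2$. This shows that each independent $t$-set lies in $\prod_{i\ge t}y_i$ independent sets, up to a factor $L^{O(1)}$ in either direction. Using this for $t=0,1,2$ gives
\begin{align*}
\frac{\PP_V(u,v\in I)}{m_u(V)m_v(V)}\ge L^{-O(1)}\frac{y_0}{y_1}\ge L^{-O(1)}n^c>1.\tag*{\qedhere}
\end{align*}
\end{proof}

\section{Main theorem}

\begin{theo}\label{theo:main}
Fix $0<\eta<1$. Let $(\ln n)^{1000}/n\le p\le1$ and $d=np$.
\begin{itemize}
\item[(a)] If no integer $j$ satisfies $1<d^j/n<(4+\eta)\ln n\,\ln^2d$, then whp $G(n,p)$ satisfies the MSC.
\item[(b)] If some integer $j$ satisfies $1+\eta\le d^j/n\le(4-\eta)\ln n\,\ln^2d$, then whp $G(n,p)$ violates the MSC.
\end{itemize}
\end{theo}

\begin{proof}
(a) By Theorem \ref{theo:dense} we may assume \eqref{eq:range}. Pairs at distance less than $\ell$ have the correct sign by \eqref{eq:near}.

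Suppose $\mu\le1$. At distance $\ell$ we have $N_\ell\ge1$, so the bracket in \eqref{eq:far} is positive, because $1/(1+w)$ dominates $L^{-9}$. At larger distance $N_\ell=0$ and the bracket is negative. By Lemma \ref{lemm:growth}(iii) that distance is $\ell+1$. So all signs are correct.

Otherwise $\mu\ge(4+\eta)L\ln^2d$. Fix $u\ne v$, and let $\Gamma$ be the sphere of radius $\ell-1$ around $v$ in $G_{-u}$. By Lemma \ref{lemm:growth}(ii), given $G_{-u}$, the number $Z$ of neighbors of $u$ in $\Gamma$ is very likely binomial with mean $\mu(1+O(L^{-9}))$. Chernoff's bound gives
\begin{align}
\PP\Bigl(Z\le\mu\Bigl(1-\frac1{w+2}\Bigr)\Bigr)\le\exp\Bigl(-\frac{(1-o(1))\mu}{2w^2}\Bigr)+O(e^{-L^3})=o(n^{-2}). \label{eq:chernoff}
\end{align}
We have $N_\ell(u,v;V)\ge Z$, and $1-\frac1{w+2}$ exceeds $\frac w{1+w}$ by $\Omega(L^{-2})$. So whp every remaining pair has distance $\ell$ and a positive bracket in \eqref{eq:far}.

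(b) Here \eqref{eq:range} holds, $j=\ell\ge2$ and $\mu\le4L^3$. Put $t=\lfloor\mu(1-1/w)\rfloor\ge1$. Since $1-1/w$ falls below $\frac w{1+w}$ by $\Omega(L^{-2})$, equation \eqref{eq:far} shows that a pair at distance $\ell$ with $N_\ell=t$ violates the MSC. We find such a pair.

Let $\beta=\Po_\mu(t)$. If $\mu\le L$, then $\beta\ge e^{-\mu}\ge1/n$. If $\mu>L$, then $0\le1-t/\mu\le1/w+1/\mu=o(1)$, and Stirling's formula gives
\begin{align*}
-\ln\beta\le(1+o(1))\frac\mu{2w^2}+O(\ln L).
\end{align*}
In both cases $\beta\ge n^{-2+\eta/3}$.

Fix a set $U$ of $\lfloor nL^{-10}\rfloor$ vertices and let $W=V\setminus U$. Condition on a graph $G[W]$ satisfying Lemma \ref{lemm:growth}(i) and (ii). For $v\in W$, let $B(v)$ be the ball of radius $\ell-1$ around $v$ in $G[W]$. Let $B^*(v)$ consist of the vertices at distance exactly $\ell-1$ that have a unique shortest path to $v$. For $v'\ne v$, each of the sets
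\begin{align*}
B(v),\qquad B^*(v),\qquad B(v')\setminus B(v)
\end{align*}
has size $d^{\ell-1}(1+O(L^{-9}))$. For the first set this is Lemma \ref{lemm:growth}(ii). For the second, compare the size of the sphere with the upper bound on the number of paths of length $\ell-1$ given by the degrees. For the third, use $T=\{v,v'\}$.

For $u\in U$, let $\mathcal E_{uv}$ be the event that $u$ has exactly $t$ neighbors in $B(v)$ and that all of them lie in $B^*(v)$. As $t\le\mu\le4L^3$,
\begin{align*}
\PP(\mathcal E_{uv})=\binom{|B^*(v)|}tp^tq^{|B(v)|-t}=(1+o(1))\beta.
\end{align*}
The event $\mathcal E_{uv'}$ implies that $u$ has at most $t$ neighbors in $B(v')\setminus B(v)$. The latter is independent of $\mathcal E_{uv}$ and has probability at most $(1+o(1))(t+1)\beta$. Call $u$ \emph{good} if some $\mathcal E_{uv}$ occurs, and let $v(u)$ be the first such $v$. By the Cauchy-Schwarz inequality, $u$ is good with probability
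\begin{align*}
\phi=\Omega\Bigl(\frac{(n\beta)^2}{n\beta+(t+1)(n\beta)^2}\Bigr)\ge n^{-1+\eta/4}.
\end{align*}
These events are independent for different $u$, so whp at least $\phi|U|/2$ vertices are good.

Call a good vertex $u$ \emph{spoiled} if some $u$-$v(u)$-path of length at most $\ell$ has an inner vertex $y\in U$. Fix $y$ and condition on $G_{-y}$, which determines whether $u$ is good and which vertex is $v(u)$. Suppose the degrees in $G_{-y}$ are at most $(1+L^{-40})d$. Then there are $O(\ell d^{\ell-2})$ possibilities for the two neighbors of $y$ on such a path, so one exists with probability $O(\ell d^{\ell-2}p^2)=O(L^4/n)$.

Summing over $y$ and $u$, the expected number of spoiled vertices, on the event that $G$ satisfies this degree bound, is $O(L^{-6}\phi|U|)$. By Markov's inequality, whp some good vertex $u$ is not spoiled. Then $u$ and $v(u)$ have distance $\ell$ and are joined by exactly $t$ paths of length $\ell$.
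\end{proof}

For vertex subsets, the hypothesis of \cite{trinks10,trinks14} on all (induced) $A$-$B$-paths is not needed in these graphs: a shortest path decides the sign.

\begin{theo}\label{theo:sets}
Fix $r\ge1$ and $0<\alpha<1$ such that $1/(1-\alpha)$ is not an integer. Whp, in $G=G(n,n^{-\alpha})$, all nonempty sets $A,B$ of at most $r$ vertices satisfy
\begin{align*}
\sgn\Delta(G,A,B)=(-1)^{\dist_G(A,B)+1}.
\end{align*}
\end{theo}

\begin{proof}
Let $j_0=\lceil1/(1-\alpha)\rceil$. For some fixed $\gamma>0$ we have $d^{j_0-1}\le n^{1-\gamma}$ and $d^{j_0}\ge n^{1+\gamma}$, and $\ell\in\{j_0-1,j_0\}$. If $\ell=j_0$, then the probability in \eqref{eq:chernoff} is $O(e^{-L^3})$, and the same estimate applies in every $S$ with $|V\setminus S|\le2r$. So whp $G$ has diameter at most $j_0$. Moreover, by Theorem \ref{theo:psi} and Lemma \ref{lemm:paths}, for all such $S$ and all $a,b\in S$:
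\begin{itemize}
\item if $j=\dist_S(a,b)<j_0$, then $\psi_{ab}(S)$ has sign $(-1)^j$ and absolute value $d^{-j}n^{o(1)}$;
\item otherwise it has sign $(-1)^{j_0}$ and absolute value at most $n^{-1+o(1)}$.
\end{itemize}

Order $A$ and $B$. For $a\in A$ and $b\in B$, let $S=S_{ab}$ arise from $V$ by deleting the predecessors of $a$ in $A$ and those of $b$ in $B$. Telescoping gives
\begin{align*}
\ln\frac{\sigma(G)\sigma(G_{-A-B})}{\sigma(G_{-A})\sigma(G_{-B})}=\sum_{a\in A,\,b\in B}\ln\frac{\sigma(S)\sigma(S-a-b)}{\sigma(S-a)\sigma(S-b)}.
\end{align*}
A term vanishes unless $a,b\in S$. In that case it equals
\begin{align*}
\ln\Bigl(1+\frac{m_a(S)\psi_{ab}(S)}{1-m_b(S)}\Bigr)=(1+o(1))\,x\,\psi_{ab}(S).
\end{align*}
Let $j=\dist_G(A,B)\le j_0$. Every such term has $\dist_S(a,b)\ge j$. Equality holds for the ends of a shortest $A$-$B$-path, since that path lies in $S_{ab}$. If $j=j_0$, all these terms have sign $(-1)^j$. If $j<j_0$, the terms with equality have this sign and exceed the others by a power of $n$. So the sum has sign $(-1)^j$, and $\Delta(G,A,B)$ has the opposite sign.
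\end{proof}

Since $G(n,1/2)$ is the uniform distribution on graphs with vertex set $\{1,\dots,n\}$, Theorem \ref{theo:main} contains the statement of the title.

\begin{coro}
The Merrifield-Simmons conjecture holds for almost all graphs. For fixed $\eta>0$, $0\le\alpha<1$ and $j\ge2$, in $G(n,p)$ it
\begin{itemize}
\item holds whp if $p\ge(1+\eta)\sqrt{\ln^3n/n}$ or $p=n^{-\alpha}$;
\item fails whp if $(1+\eta)/\sqrt n\le p\le(1-\eta)\sqrt{\ln^3n/n}$ or $p=2n^{-1+1/j}$.
\end{itemize}
\end{coro}

We leave open the range $np<(\ln n)^{1000}$ and the behavior within a factor $1+o(1)$ of the thresholds.

\end{document}
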